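\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\newcommand\cB{\mathcal{B}}
\newcommand\cU{\mathcal{U}}
\newcommand\cL{\mathscr{L}}
\newcommand\bbQ{\mathbb{Q}}
\newcommand\bbR{\mathbb{R}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\bz{\mathbf z}
\newcommand\M{\mathbf{M}}
\newcommand\vol{\operatorname{vol}}
\newcommand\Aut{\operatorname{Aut}}
\renewcommand\phi{\varphi}

\begin{document}

\title{The $q$-Queens Problem, One Piece at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaiken, Hanusa, and Zaslavsky showed that the nonattacking placements of $q$
queens, or other riders, on a rational convex polygonal board of size $n$ are
counted by a quasipolynomial in $n$ of degree $2q$, in which the normalized
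coefficient of $n^{2q-i}$ is a polynomial in $q$ of degree $2i$. We prove this
by two short inductions, without assuming Ehrhart theory. One sums out a
coordinate at a time; the other adds a piece at a time. The second also shows
that $i+1$ pieces determine the $i$th coefficient for every $q$.

We then recover the subspace formula for the coefficients, the count of
configuration types at $n=-1$, and the denominator bound on the period.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and Preview}\label{intro}

In how many ways can $q$ queens stand on an $n\times n$ chessboard with no two
attacking? Chaiken, Hanusa, and Zaslavsky \cite{QQ1} found the general form of
the answer, for every piece that moves without limit along straight lines and
every board shaped like a rational convex polygon. Their main result
\cite[Theorems 4.1 and 4.2]{QQ1} says that the count is a quasipolynomial in $n$
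whose coefficients, once normalized, are polynomials in $q$. Our purpose is to
give it a simpler proof.

\medskip
Here is the setting. A \emph{rider} is given by a finite nonempty set
$\M\subset\bbZ^2$ of pairwise nonparallel primitive vectors, its \emph{basic
moves}. Positions $z,z'\in\bbZ^2$ \emph{attack} each other if $z'-z\in\bbZ m$
for some $m\in\M$; in particular, equal positions attack. As $m=(c,d)$ is
primitive, the condition $z'-z\in\bbZ m$ is the linear equation
$(z'-z)\cdot m^\perp=0$, where $m^\perp:=(d,-c)$.

Fix a convex polygon $\cB$ with rational vertices, interior $\cB^\circ$, and
area $V>0$. For $n\ge0$ put $t:=n+1$. The \emph{board} is
$t\cB^\circ\cap\bbZ^2$, and $N$ is its number of points. A \emph{configuration}
is a sequence $\bz=(z_1,\ldots,z_q)$ of points of the board. We write $o(q;n)$
for the number of configurations in which no two pieces attack, so that
$o(0;n)=1$. For unlabelled pieces the number is $u(q;n)=o(q;n)/q!$.

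We prove (Theorems~\ref{T:formula} and~\ref{T:coeff}) that for all $q,n\ge0$,
\[
o(q;n)=V^q\big(n^{2q}+g_1(q)\,n^{2q-1}+\cdots+g_{2q}(q)\big),
\]
where $g_i$ is a polynomial in $q$ of degree exactly $2i$ whose coefficients are
periodic in $n$.

\medskip
The proof in \cite{QQ1} obtains quasipolynomiality from the theory of inside-out
polytopes \cite{IOP}, which rests on Ehrhart's theorem. For the dependence on
$q$ it expands the count over the intersection lattice of a hyperplane
arrangement, sorts the subspaces by isomorphism type, re-expands each subspace's
counting function in powers of $N$, and extracts coefficients. That is the only
earlier proof of the whole theorem that we know. Quasipolynomiality alone is
also an instance of general theorems on Boolean combinations of linear
inequalities, as Bogart and Woods explain \cite{BW}; their route too passes
through Ehrhart theory. For queens, rationality of the generating function is an
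exercise in \cite[Chapter 4]{EC}.

We replace the lattice-point theory by a telescoping sum (Lemma~\ref{L:sum}),
and the analysis of subspaces by a recurrence in $q$ (Lemma~\ref{L:rec}). The
recurrence gives $g_i(q+1)-g_i(q)$ in terms of $g_0,\ldots,g_{i-1}$, and just
one of its terms has top degree. Polynomiality, the exact degree, and the
leading coefficient therefore come out together. The argument uses no
triangulation, generating function, M\"obius function, or automorphism group.
The one theorem it quotes is Pick's, and only for a side assertion about
polygons with integral vertices.

Both tools have a history. Counting integer solutions by summing over one
variable at a time is familiar in computer science; see Pugh \cite{Pugh}. The
conclusion of Corollary~\ref{C:count} is well known \cite{BW}. The closest proof
to ours is that of Sam and Woods \cite{SW}, who derive Ehrhart's theorem by
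summing quasipolynomials after a signed decomposition of a polytope into
pyramids. Working with sign patterns of homogeneous forms spares us that
decomposition. The recurrence is Mayer's expansion of a hard-core gas over
connected graphs (see \cite{SS}), written in the recursive form of the
exponential formula \cite[Section 5.1]{EC}. Our contribution is the proof
assembled from these tools, in particular the induction in
Section~\ref{coeffs}.

\medskip
Sections~\ref{background} and~\ref{config} supply the two tools.
Section~\ref{configcount} proves the main theorem, including its explicit
formula, and explains two corrections needed in the statement in the arXiv text
of \cite{QQ1}, whose numbering we follow. Sections~\ref{types} and~\ref{period}
are not needed for the main theorem. They show that the count of configuration
types and the bound on the period are not lost when inside-out polytopes are set
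aside. Section~\ref{last} has an extension and a question.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cells, Sums, and Quasipolynomials}\label{background}

A function $\bbZ^d\to\bbQ$ is a \emph{quasipolynomial} if, for some positive
integer $p$ (a \emph{period}), it agrees with a polynomial on each coset of
$p\bbZ^d$. A quasipolynomial in one variable $n$ is thus a polynomial in $n$
with periodic coefficients. Its values at large $n$ determine these
coefficients, and it has degree at most $e$ if and only if it is $O(n^e)$.
All our \emph{linear forms} are homogeneous and have rational coefficients.

\begin{lem}\label{L:qp}
Let $\phi(x,y)$ be a quasipolynomial on $\bbZ^d\times\bbZ$.
\begin{enumerate}
\item[(a)] There is a quasipolynomial $\Phi$ with
$\Phi(x,y)-\Phi(x,y-1)=\phi(x,y)$.
\item[(b)] For a linear form $\lambda$, both $\phi(x,\lfloor\lambda(x)\rfloor)$
and $\phi(x,\lceil\lambda(x)\rceil-1)$ are quasipolynomials in $x$.
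\end{enumerate}
\end{lem}

\begin{proof}
Let $p$ be a period of $\phi$.

(a) Since $y^{k+1}-(y-p)^{k+1}$ has degree exactly $k$, on each coset of
$p\bbZ^{d+1}$ there is a polynomial solution of
$\Psi(x,y)-\Psi(x,y-p)=\phi(x,y)$. These solutions form a quasipolynomial
$\Psi$. Take $\Phi(x,y):=\sum_{j=0}^{p-1}\Psi(x,y-j)$.

(b) Choose a positive integer $e$ such that $e\lambda$ has integral
coefficients. On a coset of $ep\bbZ^d$ the value of $\lambda$ changes only by
multiples of $p$. There, each of $\lfloor\lambda\rfloor$ and
$\lceil\lambda\rceil-1$ is constant modulo $p$ and differs from $\lambda$ by a
constant, so the substitution yields a polynomial.
\end{proof}

A finite set $\Lambda$ of linear forms divides $\bbR^d$ into \emph{cells}: two
points are in the same cell when every form has the same sign ($+$, $0$, or $-$)
at both. Call a function on $\bbZ^d$ \emph{cellwise quasipolynomial} if, for
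some $\Lambda$, it agrees with a quasipolynomial on the integral points of each
cell.

\begin{lem}[Summation Lemma]\label{L:sum}
Let $f(x,y)$ be cellwise quasipolynomial on $\bbZ^d\times\bbZ$ and, for each
$x$, zero for all but finitely many $y$. Then $\sum_y f(x,y)$ is cellwise
quasipolynomial on $\bbZ^d$.
\end{lem}

\begin{proof}
Let $\Lambda$ be a set of forms for $f$. Scale those that involve $y$ so that
they read $y-\lambda_j(x)$. Let $\Lambda'$ consist of the other forms and all
differences $\lambda_j-\lambda_k$.

Confine $x$ to one cell of $\Lambda'$. The numbers $\lambda_j(x)$ then have a
fixed order, ties included. They divide the $y$-axis into single points and open
intervals, and on each of these parts the signs of the forms in $\Lambda$ are
constant and independent of $x$. Hence on each part $f$ is a fixed
quasipolynomial $\phi$.

An unbounded interval contributes nothing to the sum, since a quasipolynomial in
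$y$ that vanishes far out on a half-line is zero. With $\Phi$ as in
Lemma~\ref{L:qp}(a), the other parts contribute
\begin{equation}\label{E:parts}
\begin{aligned}
&\Phi(x,\lfloor\lambda_j(x)\rfloor)-\Phi(x,\lceil\lambda_j(x)\rceil-1)
 &&\text{for } y=\lambda_j(x),\\
&\Phi(x,\lceil\lambda_k(x)\rceil-1)-\Phi(x,\lfloor\lambda_j(x)\rfloor)
 &&\text{for } \lambda_j(x)<y<\lambda_k(x).
\end{aligned}
\end{equation}
This is so even when the part contains no integer, because then the two
arguments of $\Phi$ coincide. Both expressions are quasipolynomials by
Lemma~\ref{L:qp}(b).
\end{proof}

\begin{cor}\label{C:count}
Let $X\subset\bbR^d$ be a bounded set defined by a Boolean combination of
finitely many rational linear equations and inequalities, not necessarily
homogeneous. Then $|tX\cap\bbZ^d|$ agrees with a quasipolynomial for all
integers $t\ge1$.
\end{cor}

\begin{proof}
Multiplying the constant terms by $t$ shows that the truth of ``$t>0$ and
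$x\in tX$'' depends only on the signs of finitely many linear forms in $(t,x)$.
Its indicator is therefore cellwise constant. Sum out $x_d,\ldots,x_1$ by
Lemma~\ref{L:sum}. The result is cellwise quasipolynomial in $t$ alone, and all
positive $t$ lie in one cell.
\end{proof}

If $X$ is also open and convex, the leading term is $(\vol X)t^d$, because
$t^{-d}|tX\cap\bbZ^d|$ is a Riemann sum for the volume.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Configurations}\label{config}

\subsection{Graphs of attacks}\

Let $G$ be a simple graph whose nodes are some of the pieces, and let $e(G)$ be
its number of edges. Define $h(G;n)$ to be the number of configurations of those
pieces in which the ends of every edge attack each other. Nonadjacent pieces are
unrestricted, so $h$ is multiplicative over components. Put
\[
c_k(n):=\sum_{G}(-1)^{e(G)}h(G;n),
\]
summed over the \emph{connected} graphs on $\{1,\ldots,k\}$.

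For $m\in\M$ the set $T_m:=\{(z,s)\in\bbR^2\times\bbR: z,\ z+sm\in\cB^\circ\}$
is nonempty, bounded, open, and convex. Let $a:=\sum_{m\in\M}\vol T_m>0$.

\begin{lem}\label{L:connected}
The function $c_k(n)$ is a quasipolynomial of degree at most $k+1$. The leading
term of $c_1$ is $Vn^2$ and that of $c_2$ is $-an^3$.
\end{lem}

\begin{proof}
Each $h(G;n)$ is a quasipolynomial by Corollary~\ref{C:count}. If $G$ is
connected, order its nodes so that each one after the first has an earlier
neighbor. The first piece has $O(n^2)$ positions. Each later piece lies on one
of $|\M|$ lines through a piece already placed, so it has $O(n)$ positions. Thus
$h(G;n)=O(n^{k+1})$.

We have $c_1=N\sim Vn^2$, and $-c_2$ is the number of ordered attacking pairs.
The pairs that attack along $m$ are the $(z,z+sm)$ with
$(z,s)\in tT_m\cap\bbZ^3$. Only the $N$ pairs with $s=0$ are counted for more
than one $m$. Hence $-c_2\sim an^3$.
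\end{proof}

\subsection{Adding a piece}\

\begin{lem}\label{L:rec}
For all $q,n\ge0$,
\begin{equation}\label{E:rec}
o(q+1;n)=\sum_{k=0}^q\binom qk\,c_{k+1}(n)\,o(q-k;n).
\end{equation}
\end{lem}

\begin{proof}
Inclusion--exclusion over pairs of pieces gives
$o(q;n)=\sum_G(-1)^{e(G)}h(G;n)$, summed over all graphs on $q$ given pieces.
Apply this to $q+1$ pieces and sort the graphs by the component of the last
piece. If that component has $k$ other nodes, they can be chosen in $\binom qk$
ways. The sum over connected graphs on the component is $c_{k+1}(n)$, and the
sum over all graphs on the remaining nodes is $o(q-k;n)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting Configurations}\label{configcount}

\subsection{The number of configurations}\

\begin{thm}\label{T:formula}
For each $q\ge0$, the number $u(q;n)$ is given for all $n\ge0$ by a
quasipolynomial in $n$ (equivalently, in $t$) of degree $2q$ with leading
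coefficient $V^q/q!$.
\end{thm}

\begin{proof}
We show by induction that $o(q;n)$ is a quasipolynomial with leading term
$V^qn^{2q}$, starting from $o(0;n)=1$. Term $k$ of \eqref{E:rec} is a
quasipolynomial of degree at most $(k+2)+2(q-k)=2q+2-k$, and term $0$ begins
with $V^{q+1}n^{2q+2}$.
\end{proof}

\subsection{The general form of coefficients}\label{coeffs}\

Write $u(q;n)=\sum_{i\ge0}\gamma_i\,n^{2q-i}$. Each $\gamma_i$ depends on $q$
and periodically on $n$, and $\gamma_i=0$ for $i>2q$.

\begin{thm}[Coefficient Theorem]\label{T:coeff}
For each $i\ge0$, the function $g_i(q):=q!\,\gamma_i/V^q$ agrees for all $q\ge0$
with a polynomial in $q$ whose coefficients are periodic in $n$. Its degree is
exactly $2i$, and its leading coefficient is the constant
\[
\theta_i=\frac1{i!}\Big({-\frac{a}{2V^2}}\Big)^i.
\]
The coefficient $\gamma_0=V^q/q!$ is independent of $n$, and so is $\gamma_1$ if
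$\cB$ has integral vertices.
\end{thm}

\begin{proof}
By the definition of $g_i$ and by Lemma~\ref{L:connected},
\[
o(q;n)=(Vn^2)^q\sum_{i\ge0}g_i(q)\,n^{-i},\qquad
c_{k+1}(n)=(Vn^2)^{k+1}\sum_{l\ge k}b_{kl}\,n^{-l},
\]
where the $b_{kl}$ are periodic in $n$, with $b_{00}=1$ and $b_{11}=-a/V^2$.
Divide \eqref{E:rec} by $(Vn^2)^{q+1}$ and compare coefficients of $n^{-i}$. The
term with $l=0$ is $g_i(q)$, so for all $q\ge0$,
\begin{equation}\label{E:diff}
g_i(q+1)-g_i(q)=\sum_{l=1}^i\sum_{k=0}^l b_{kl}\binom qk g_{i-l}(q-k).
\end{equation}
Terms with $k>q$ vanish, whatever value is given to $g_{i-l}(q-k)$.

We know that $g_0=1$. Let $i\ge1$ and assume the assertions about
$g_0,\ldots,g_{i-1}$. The term $(l,k)$ of \eqref{E:diff} is then a polynomial in
$q$ of degree at most
\[
k+2(i-l)\le 2i-l\le 2i-1,
\]
with equality throughout only for $k=l=1$. Thus the right side is a polynomial
with leading term $b_{11}\theta_{i-1}q^{2i-1}$. Summing from $g_i(0)=0$, we find
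that $g_i$ is a polynomial with leading term
$b_{11}\theta_{i-1}q^{2i}/(2i)=\theta_iq^{2i}$. Its coefficients are polynomials
in the finitely many $b_{kl}$ with $k\le l\le i$, so they are periodic in $n$.

In particular $g_1(q)=b_{01}q+b_{11}\binom q2$. If $\cB$ has integral vertices
and $\beta$ integral boundary points, Pick's theorem \cite[Chapter 2]{BR} says
that $c_1=N=Vt^2-\frac12\beta t+1$. Then $b_{01}$ is constant, so $\gamma_1$ is
independent of $n$.
\end{proof}

For the square board the value of $\theta_i$ was found in \cite{QQ2}. The proof
above also tells how few pieces are needed to find a coefficient.

\begin{cor}\label{C:few}
The coefficients $\gamma_0,\ldots,\gamma_i$ for $q\le i+1$ determine $\gamma_i$
for every $q$. Any common period of the former is a period of the latter.
\end{cor}

\begin{proof}
Solve \eqref{E:rec} for its last term. By induction,
$c_{k+1}/(Vn^2)^{k+1}$ is a polynomial, with integral coefficients, in the
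quantities $o(r;n)/(Vn^2)^r$ for $r\le k+1$. No positive power of $n$ occurs in
these, so each $b_{kl}$ with $k\le l\le i$ is a polynomial in the $g_j(r)$ with
$j\le i$ and $r\le i+1$. Now apply \eqref{E:diff}.
\end{proof}

For example, the known counts of up to three queens on the square board
\cite{QQ1,BW} give $g_1(1)=g_2(1)=0$, $g_1(2)=-\frac{10}3$, $g_2(2)=3$, and
$g_2(3)=\frac{79}2$. Hence $b_{01}=b_{02}=0$, $b_{11}=-\frac{10}3$, $b_{12}=3$,
and $b_{22}=\frac{61}2$. For any number of queens, \eqref{E:diff} yields
\[
q!\,\gamma_2=3\binom q2+\frac{61}2\binom q3+\frac{100}3\binom q4 .
\]

\subsection{The subspace formula}\label{subspace}\

Equation~\eqref{E:diff} already computes the coefficients, but
\cite[Theorem 4.2]{QQ1} includes a formula in terms of subspaces, so we prove
that as well. The derivation is the one in \cite{QQ1}, condensed. Nothing else
in this paper depends on it.

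A \emph{move hyperplane} in $\bbR^{2q}$ has equation $(z_k-z_j)\cdot m^\perp=0$,
where $j\ne k$ and $m\in\M$; we say it \emph{names} pieces $j$ and $k$. Let
$\cL_q$ be the set of intersections of move hyperplanes, ordered by reverse
inclusion, with least element $\hat0=\bbR^{2q}$ and M\"obius function $\mu$. A
subspace \emph{involves} the pieces named by the move hyperplanes that contain
it.

The subspaces in $\cL_\kappa$ that have codimension $\nu$ and involve all
$\kappa$ pieces fall into orbits $[\cU_\kappa^\nu]$ under relabelling of the
pieces. For such a subspace $\cU$, let $\Aut\cU$ be its stabilizer and let
$\alpha(\cU;n)$ be the number of configurations of $\kappa$ pieces that lie in
it. The latter is a quasipolynomial by Corollary~\ref{C:count}. Write
$(q)_\kappa$ for the falling factorial and $[n^j]$ for the coefficient of $n^j$.

\begin{prop}\label{P:subspace}
With terms for $\kappa>q$ read as zero,
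\begin{equation}\label{E:subspace}
\begin{aligned}
q!\,\gamma_i={}&[n^{2q-i}]N^q\\
&+\sum_{\kappa=2}^{2i}(q)_\kappa
\sum_{\nu=\lceil\kappa/2\rceil}^{\min(i,2\kappa-2)}\sum_{[\cU_\kappa^\nu]}
\frac{\mu(\hat0,\cU_\kappa^\nu)}{|\Aut\cU_\kappa^\nu|}\,
[n^{2q-i}]\big(\alpha(\cU_\kappa^\nu;n)N^{q-\kappa}\big).
\end{aligned}
\end{equation}
If $N=Vn^2$, as on the square board, the terms with $\kappa<i/2$ vanish.
\end{prop}

\begin{proof}
The members of $\cL_q$ that contain a configuration $\bz$ form an interval
starting at $\hat0$, which is $\{\hat0\}$ exactly when $\bz$ is nonattacking. By
the definition of $\mu$, then, $o(q;n)$ is the sum of $\mu(\hat0,\cU')$ over all
pairs $\bz\in\cU'\in\cL_q$.

A subspace $\cU'\ne\hat0$ that involves $\kappa$ pieces is a product
$\cU\times\bbR^{2(q-\kappa)}$, where $\cU\in\cL_\kappa$ involves all its pieces
and has the same codimension $\nu$ and an isomorphic interval below it. So
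$\cU'$ contributes $\mu(\hat0,\cU)\alpha(\cU;n)N^{q-\kappa}$, and the orbit of
$\cU$ accounts for $\binom q\kappa\kappa!/|\Aut\cU|$ subspaces $\cU'$. The
subspace $\hat0$ contributes $N^q$.

It remains to justify the limits. The subspace $\cU$ is cut out by $\nu$ move
hyperplanes. A piece that none of them names moves freely in $\cU$ and is not
involved; thus $\kappa\le2\nu$. As $\cU$ contains the plane
$z_1=\cdots=z_\kappa$, we have $\nu\le2\kappa-2$. A point of $\cU$ is determined
by a suitable $2\kappa-\nu$ of its coordinates, so
$\alpha(\cU;n)N^{q-\kappa}=O(n^{2q-\nu})$, and only $\nu\le i$ matters. Finally,
if $N=Vn^2$, this product has no term of degree below $2q-2\kappa$.
\end{proof}

\subsection{Comparison with the original statement}\label{compare}\

Theorems~\ref{T:formula} and~\ref{T:coeff} and Proposition~\ref{P:subspace}
together give \cite[Theorems 4.1 and 4.2]{QQ1}. The innermost sum in the formula
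there is, by definition, $\alpha(\cU;n)N^{q-\kappa}$ written out in powers of
$N$. Our statement departs from the arXiv text in two places. Both changes are
necessary, and neither affects the square board.

First, the theorem there calls $q!\gamma_i$ itself a polynomial in $q$. Since
$q!\gamma_0=V^q$, one must divide by $V^q$; the introduction of \cite{QQ1} does
allow for a normalization.

Second, the sum over $\kappa$ there starts at $\max(2,\lceil i/2\rceil)$ on every
board. Take $\cB=[0,2]^2$, $\M=\{(1,0)\}$, $q=3$, and $i=5$. With $L=2n+1$ we
have $o(3;n)=L^6-3L^5+2L^4$, the three terms coming from $\kappa=0,2,3$. The
coefficient of $n$ is $12-30+16$, so the term $\kappa=2$ cannot be dropped.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Configuration Types}\label{types}

Let $\Lambda_q$ consist of the following linear forms in $(t,\bz)$: the form
$t$; the \emph{boundary forms} $\eta t-\xi\cdot z_j$, for each piece $j$ and
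each edge inequality $\xi\cdot z\le\eta$ of $\cB$; and the \emph{attack forms}
$(z_k-z_j)\cdot m^\perp$, for $j\neq k$ and $m\in\M$.

The \emph{labelled type} of a nonattacking configuration, on a board of any
size, is the list of signs of the attack forms. An \emph{unlabelled type} is an
orbit of labelled types under relabelling. Call a cell of $\Lambda_q$
\emph{nonattacking} if on it $t$ and the boundary forms are positive and no
attack form vanishes. Such a cell is an open convex cone, so it contains
integral points. Hence the labelled types correspond bijectively to the
nonattacking cells.

The next theorem is \cite[Theorem 5.3]{QQ1}. We prove it by following constant
terms through the summation, as Sam and Woods suggest for polytopes \cite{SW}.
In effect this is Hadwiger's computation of the Euler characteristic by slicing
\cite{Had}.

\begin{thm}\label{T:types}
There are $o(q;-1)$ labelled types and $u(q;-1)$ unlabelled types.
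\end{thm}

\begin{proof}
Say that an assignment of quasipolynomials to cells has \emph{value $c$ on $K$}
if $K$ is a union of cells and, evaluated at the origin, the quasipolynomials of
the cells in $K$ give $c$ and all the others give $0$. The indicator of a
nonattacking cell $\sigma$, presented by the constants $1$ and $0$, has value
$1$ on $\sigma$.

Sum out the coordinates of $\bz$ as in Lemma~\ref{L:sum}. Suppose that at some
stage we have value $c$ on the projection $K$ of $\sigma$. At $x=0$ the two
expressions in \eqref{E:parts} equal $\phi(0,0)$ for a point and $-\phi(0,0)$
for an interval. A nonempty fiber of $K$ is a bounded open interval, so among
its parts there is one more interval than there are points. The new assignment
therefore has value $-c$ on the next projection.

After $2q$ steps we have value $1$ on the half-line $t>0$. That is, the counting
quasipolynomial of $\sigma$ equals $1$ at $t=0$, where $n=-1$. Summing over
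$\sigma$ proves the first assertion. A labelled type orders the pieces linearly
by $z_j\cdot m^\perp$ for a fixed $m$, so every orbit has $q!$ members. This
proves the second.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Bound on the Period}\label{period}

A \emph{vertex} is a point $\bz\in\cB^q$ that is the only common solution of
some of the equations $\ell(1,\bz)=0$, $\ell\in\Lambda_q$. Let $D$ be the least
common denominator of the coordinates of the vertices. In \cite{QQ1} the
following bound is drawn from \cite{IOP}. Our proof is a pointwise version of
the classical fact that the extreme rays of a cone supply a denominator for its
generating function \cite[Chapter 4]{EC}.

\begin{prop}\label{P:period}
The number $D$ is a period of $o(q;n)$.
\end{prop}

\begin{proof}
Let $\chi$ be the indicator of the union of the nonattacking cells. Let
$v_1,\ldots,v_s$ be the integral vectors $(D,D\bz)$, where $\bz$ is a vertex.
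Put $\rho:=\sum_j\|v_j\|$, and $v_S:=\sum_{j\in S}v_j$ for
$S\subseteq\{1,\ldots,s\}$. Call the first coordinate of a point its
\emph{height}.

Suppose $\chi(x)=1$ and $x$ has height $t$. At height $1$ the closure of the
cell of $x$ is a polytope whose extreme points are vertices. Hence
$x=\sum_jr_jv_j$ with $r_j\ge0$, using only vectors $v_j$ in that closure.
Choose $j$ with $r_j\ge t/(sD)$. No $\ell\in\Lambda_q$ takes opposite signs on
the closure, so $|\ell(x)|\ge r_j|\ell(v_j)|$. Thus, once $t$ exceeds a bound
independent of $x$, each $\ell$ either vanishes at $v_j$ or has no zero in the
closed ball of radius $\rho$ about $x$. Then $\chi(w)=\chi(w+v_j)$ whenever both
points lie in that ball.

It follows that $\sum_S(-1)^{|S|}\chi(w+v_S)=0$ for every $w$ of large height.
Indeed, if some term is nonzero, take its argument as $x$. All the arguments lie
in the ball about $x$, and the terms cancel in pairs $S$, $S\cup\{j\}$. Summing
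over the integral points $w$ of height $n+1$ gives
\[
\sum_{k=0}^s(-1)^k\binom sk\,o(q;n+kD)=0\qquad\text{for large }n.
\]
So $o(q;n)$ is eventually a polynomial on each residue class modulo $D$. Since a
quasipolynomial is determined by its values at large $n$, it has $D$ as a
period.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Questions, Extensions}\label{last}

\subsection{Higher dimensions}\

Boards of dimension $d>2$ are raised as a difficulty in
\cite[Section 7.5]{QQ1}, because an attack no longer defines a hyperplane.
Corollary~\ref{C:count} and Lemma~\ref{L:rec} are unaffected by this. If $\cB$
is a rational convex $d$-polytope of volume $V$, the argument of
Lemma~\ref{L:connected} gives $\deg c_{k+1}\le d+k\le d(k+1)-k$. The same two
proofs then show that $o(q;n)$ is a quasipolynomial with leading term
$V^qn^{dq}$, and that the coefficient of $n^{dq-i}$ is $V^q$ times a polynomial
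in $q$ of degree at most $2i$.

\subsection{Periods of individual coefficients}\

By Corollary~\ref{C:few} and Proposition~\ref{P:period}, the least common
multiple of the denominators $D$ for $q\le i+1$ is a period of $\gamma_i$ for
every $q$. What is the least period that serves for every $q$?

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Dictionary of Notation}

\begin{center}
\begin{tabular}{ll}
$a$ & leading coefficient of the number of attacking pairs\\
$b_{kl}$ & normalized coefficient of $c_{k+1}$\\
$c_k(n)$ & signed count over connected graphs on $k$ pieces\\
$g_i(q)$, $\theta_i$ & $q!\gamma_i/V^q$ and its leading coefficient\\
$h(G;n)$ & number of configurations with the attacks in $G$\\
$o(q;n)$, $u(q;n)$ & labelled and unlabelled nonattacking counts\\
$t=n+1$ & dilation factor\\
$\gamma_i$ & coefficient of $n^{2q-i}$ in $u(q;n)$\\
$\cB$, $V$, $N$ & polygon, its area, number of board points\\
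$D$ & least common denominator of the vertices\\
$\M$ & set of basic moves\\
$\Lambda$, $\Lambda_q$ & finite sets of linear forms
\end{tabular}
\end{center}

\end{document}
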